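# The norm of the Whitney extension operator in high dimensions: the exponent 3m/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang constructed, for every compact $E\subset\mathbb R^n$, a linear Whitney extension operator $C^m(E)\to C^m(\mathbb R^n)$ of norm $O_m(n^{5m/2})$, and left the optimal power of $n$ open. With the same norms, we reduce the exponent to at most $(3m-1)/4$. For $m\ge2$ we show that no exponent below $(3m-2)/4$ is possible. For $m=2$ the optimal exponent is exactly $1$. Without linearity, the optimal exponent lies between $m/2-1$ and $m/2$.

## 1. Introduction

Fix $m\ge1$. We write $|x|$ for the Euclidean norm, $|x|_1$ for the $\ell_1$ norm, and $\mathcal P_m$ for the real polynomials of degree at most $m$ on $\mathbb R^n$. Unless stated otherwise, constants in $\lesssim$ depend only on $m$.

We use the norms of Chang [C]. On $C^m(\mathbb R^n)$,
$$\|F\|=\max_{|\alpha|\le m}\sup_x|\partial^\alpha F(x)|.$$
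Let $E\subset\mathbb R^n$ be compact and nonempty. For a family $f=(P_a)_{a\in E}$ in $\mathcal P_m$, put
$$\omega(t)=\sup\left\{\frac{|\partial^\alpha(P_a-P_b)(a)|}{|a-b|^{m-|\alpha|}}:\ a,b\in E,\ 0<|a-b|\le t,\ |\alpha|\le m\right\},$$
with $\sup\emptyset=0$. The space $C^m(E)$ of Whitney fields consists of those $f$ for which $\omega(t)\to0$ as $t\to0$ and
$$\|f\|=\max\Big\{\sup_t\omega(t),\ \sup_{a\in E,\,|\alpha|\le m}|\partial^\alpha P_a(a)|\Big\}<\infty .$$
A function $F\in C^m(\mathbb R^n)$ *extends* $f$ if its Taylor polynomial of order $m$ at each $a\in E$ is $P_a$. Define
$$\Lambda_m(n)=\sup_E\ \inf\{\|T\|:\ T:C^m(E)\to C^m(\mathbb R^n)\text{ linear, } Tf\text{ extends }f\text{ for all }f\}.$$

### Previous results

Whitney's theorem [Wh] gives $\Lambda_m(n)<\infty$, and the standard proof gives a bound exponential in $n$. Chang [C] proved
$$\Lambda_m(n)\lesssim n^{5m/2}.$$
He remarked that small improvements are possible and that the optimal power is unknown. His bound is quoted as the best available in the recent paper [KZ]. I know of no better bound for general $m$, and of no earlier polynomial lower bound for $\Lambda_m(n)$.

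More is known for related problems of low order. For Banach-valued Lipschitz maps on subsets of Euclidean $n$-space, the extension constant is $O(n)$ by Johnson, Lindenstrauss and Schechtman [JLS], and $O(\sqrt n)$ by Lee and Naor [LN]. For $C^{1,1}$ with Euclidean norms, Wells [We] and Le Gruyer [LG] obtained nonlinear extensions with constants independent of $n$. Wells also showed that the analogous statement fails in Hilbert space at the next order of smoothness.

### New results

Put
$$u_1=\frac12,\qquad u_m=\frac{3m-1}{4}-\frac1{4(m-1)}\quad(m\ge2).$$

**Theorem 1.** For every $m\ge1$ and every compact $E\subset\mathbb R^n$ there is a linear extension operator $T:C^m(E)\to C^m(\mathbb R^n)$ with $\|T\|\lesssim n^{u_m}$. Each $Tf$ is $C^\infty$ on $\mathbb R^n\setminus E$.

**Theorem 2.** For $m\ge2$ and $n\ge2$,
$$\Lambda_m(n)\gtrsim n^{(3m-2)/4}(\log n)^{-(3m+2)/4}.$$

For every $m\ge2$, the optimal exponent therefore lies in an explicit interval of length less than $1/4$. For $m=2$ the interval is a point:
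$$n/\log^2n\lesssim\Lambda_2(n)\lesssim n .$$

| $m$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| Upper exponent in [C] | 5/2 | 5 | 15/2 | 10 | 25/2 |
| Upper exponent, Theorem 1 | 1/2 | 1 | 15/8 | 8/3 | 55/16 |
| Lower exponent, Theorem 2 | – | 1 | 7/4 | 5/2 | 13/4 |

The case $m=1$ of Theorem 1 is a $C^1$ counterpart of the Lee–Naor bound. We do not determine the exact exponent when $m\ne2$.

For extensions that need not depend linearly on the data, let
$$\Gamma_m(n)=\sup_E\ \sup_{\|f\|\le1}\ \inf\{\|F\|:F\text{ extends }f\}.$$

**Theorem 3.** For $m\ge1$, $n\ge2$ and $\varepsilon>0$,
$$c_m\,n^{m/2-1}\le\Gamma_m(n)\le C_{m,\varepsilon}\,n^{m/2+\varepsilon}.$$

Thus, for $m\ge3$, requiring linearity costs a positive power of $n$.

### Methods and credit

Averaging Taylor polynomials, in the spirit of [JLS], [LN] and [C], costs $\sqrt n$ per derivative. Evaluating those polynomials away from $E$ can cost a further $n^{m/2}$. We reduce this second loss by choosing the averaging scale according to how large polynomials that are bounded on $E$ can be at the given point. To measure this smoothly, we adapt Barvinok's approximation of norms by polynomials [B].

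The lower bound has two steps. The first combines a multiscale embedding in the style of Assouad [A] with the fact that large Euclidean subspaces of $\ell_1^N$ are badly complemented. That fact was used for Lipschitz extension in [JL]. The second step gains a factor $N^{m/4}$ by an iterated Lindeberg replacement argument.

Apart from textbook facts, the only result used without proof is Kashin's theorem, stated in Section 5.

## 2. Preliminaries

Fix $E$ and $f\in C^m(E)$, and let $\delta(x)=\operatorname{dist}(x,E)$. Expanding at $b$ and using $\sum_{|\gamma|=l}|h^\gamma|/\gamma!=|h|_1^l/l!$ gives
$$|\partial^\beta(P_a-P_b)(x)|\le\omega(|a-b|)\,\big(|a-b|+\sqrt n\,|x-b|\big)^{m-|\beta|}\tag{2.1}$$
for $a,b\in E$, $x\in\mathbb R^n$ and $|\beta|\le m$.

**Lemma 2.1.** Let $F$ be $C^\infty$ off $E$, with $F(a)=P_a(a)$ on $E$. For $x\notin E$ let $b$ be a nearest point of $E$. Suppose that for $|\alpha|\le m$,
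$$\partial^\alpha F(x)-(\partial^\alpha P_b)(x)=o\big(\delta(x)^{m-|\alpha|}\big)\qquad\text{as }\delta(x)\to0 .$$
Then $F$ is $m$ times continuously differentiable and has Taylor polynomial $P_a$ at each $a\in E$.

*Proof.* Set $F^\alpha=\partial^\alpha F$ off $E$, and $F^\alpha(a)=\partial^\alpha P_a(a)$ on $E$. For $a\in E$ we have
$$F^\alpha(x)-\partial^\alpha P_a(x)=o(|x-a|^{m-|\alpha|})\qquad(x\to a).$$
For $x\in E$ this holds because $\omega(t)\to0$. For $x\notin E$ it follows from the hypothesis and (2.1), since $\delta(x)\le|x-a|$ and $|a-b|\le2|x-a|$. So each $F^\alpha$ is continuous at $a$. If $|\alpha|<m$, it is differentiable there, with $\partial_iF^\alpha(a)=F^{\alpha+e_i}(a)$. ∎

**Partitions of unity.** Let $R_j=2^{-j}$ for $j\ge0$. Fix a smooth probability density $p$ with compact support in $(-1,1)$, and put
$$K_j(x)=\prod_{i=1}^n\frac{\sqrt n}{R_j}\,p\Big(\frac{\sqrt n\,x_i}{R_j}\Big).$$
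This is a probability density supported in $\{|x|<R_j\}$. Since $\partial^\alpha$ affects at most $|\alpha|$ factors,
$$\|\partial^\alpha K_j\|_{L^1}\le C_{|\alpha|}(\sqrt n/R_j)^{|\alpha|}\quad\text{for every }\alpha.$$

Choose a finite $R_j$-dense set $E_j\subset E$. Partition $\mathbb R^n$ into its Voronoi cells $\Omega_{j,a}$, $a\in E_j$, breaking ties by a fixed order. The functions $\phi_{j,a}=K_j*\mathbf 1_{\Omega_{j,a}}$ are smooth and nonnegative, and they sum to $1$. They satisfy
$$\sum_a|\partial^\alpha\phi_{j,a}|\le C_{|\alpha|}(\sqrt n/R_j)^{|\alpha|},\qquad x\in\operatorname{supp}\phi_{j,a}\ \Rightarrow\ |x-a|\le\delta(x)+3R_j .\tag{2.2}$$
For the second assertion, $x$ lies within $R_j$ of some $y\in\overline{\Omega_{j,a}}$, and $|y-a|\le\delta(y)+R_j$.

Define
$$F_j=\sum_{a\in E_j}\phi_{j,a}P_a,\qquad \zeta_j=K_j*\mathbf 1_{\{\delta\le2R_j\}} .$$
Then $0\le\zeta_j\le1$, with $\zeta_j=1$ on $\{\delta\le R_j\}$ and $\zeta_j=0$ on $\{\delta\ge3R_j\}$. Also $|\partial^\alpha\zeta_j|\le C_{|\alpha|}(\sqrt n/R_j)^{|\alpha|}$.

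Finally, fix a smooth $\vartheta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$.

## 3. A cutoff adapted to polynomials

The following lemma is a form of the theorems of John and of Kiefer–Wolfowitz [KW].

**Lemma 3.1.** Let $\mathcal K$ be a nonempty compact subset of a real vector space of dimension $D$. There is a finitely supported probability measure $\mu$ on $\mathcal K$ such that $\max_{\mathcal K}\ell^2\le D\int\ell^2\,d\mu$ for every linear functional $\ell$.

*Proof.* We may assume that $\mathcal K$ spans $\mathbb R^D$. Let $M=\int vv^{\mathsf T}d\mu(v)$ maximize the determinant on the compact convex hull of $\{vv^{\mathsf T}:v\in\mathcal K\}$. Then $M$ is positive definite. For $v\in\mathcal K$, differentiating $\log\det((1-t)M+tvv^{\mathsf T})$ at $t=0$ gives $v^{\mathsf T}M^{-1}v\le D$. By Cauchy–Schwarz, $\langle\ell,v\rangle^2\le D\,\ell^{\mathsf T}M\ell$. ∎

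For a nonempty compact $\Sigma\subset\mathbb R^n$, define a norm on $\mathcal P_m$ by $\|Q\|_\Sigma=\max_\alpha\max_\Sigma|\partial^\alpha Q|$.

**Lemma 3.2.** Let $k$ be an integer with $\sqrt n\le k\le n$. There is a smooth $\chi:\mathbb R^n\to[0,1]$ such that:

1. $\chi=1$ on $\Sigma$;
2. $|\partial^\alpha\chi|\lesssim k^{|\alpha|-1}$ for $1\le|\alpha|\le m$;
3. if $\chi(x)>0$, then $|\partial^\beta Q(x)|\lesssim(n/k)^{m/2}\|Q\|_\Sigma$ for all $Q\in\mathcal P_m$ and all $\beta$.

*Proof.* Let $\mathcal B$ be the unit ball of $\|\cdot\|_\Sigma$. The compact set $\{Q^k:Q\in\mathcal B\}$ lies in $\mathcal P_{mk}$, which has dimension
$$D=\binom{n+mk}{mk}\le(2en/k)^{mk}.$$
Apply Lemma 3.1 to this set and to point evaluations. We obtain a finitely supported probability measure $\mu$ on $\mathcal B$ with
$$\max_{Q\in\mathcal B}Q(x)^{2k}\le D\int Q(x)^{2k}\,d\mu(Q)\qquad(x\in\mathbb R^n).\tag{3.1}$$
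Put
$$W(x)=1+\sum_{|\gamma|\le m}\int(\partial^\gamma Q(x))^{2k}\,d\mu(Q),\qquad H=\frac{\log W}{2k}.$$
On $\Sigma$ we have $W\le1+(n+1)^m$. Since $k\ge\sqrt n$, it follows that $H\le h$ on $\Sigma$ for a constant $h=h(m)$.

By the product rule, $\partial^\alpha(u^{2k})$ is a sum of $(2k)^{|\alpha|}$ products $\prod_{i=1}^{2k}\partial^{\beta_i}u$ with $\sum_i\beta_i=\alpha$. By the arithmetic–geometric mean inequality,
$$\Big|\prod_{i=1}^{2k}\partial^{\beta_i}u\Big|\le\frac1{2k}\sum_{i=1}^{2k}(\partial^{\beta_i}u)^{2k}.$$
Take $u=\partial^\gamma Q$, sum over $\gamma$, and integrate. For each fixed $\beta$ we have $\sum_\gamma\int(\partial^{\beta+\gamma}Q)^{2k}d\mu\le W$, because derivatives of order above $m$ vanish. Hence
$$|\partial^\alpha W|\le(2k)^{|\alpha|}W.\tag{3.2}$$
The chain rule now gives $|\partial^\alpha H|\lesssim k^{|\alpha|-1}$ for $1\le|\alpha|\le m$. So $\chi=\vartheta(H-h)$ satisfies (1) and (2).

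If $\chi(x)>0$, then $W(x)^{1/(2k)}\le e^{h+1}$. By (3.1), $|Q(x)|\le e^{h+1}(2en/k)^{m/2}$ for all $Q\in\mathcal B$. Since $\mathcal B$ is closed under partial differentiation, (3) follows. ∎

## 4. Proof of Theorem 1

Take $k=n$ if $m=1$, and $k=\lceil n^{m/(2m-2)}\rceil$ if $m\ge2$. Put $r=\sqrt{n/k}$. Then $\sqrt n\le k\le n$, and
$$k^{l-1}\lesssim n^{l/2}\quad(1\le l\le m),\qquad n^{m/2}r^m\le n^{u_m}.\tag{4.1}$$

### Step 1. A cutoff at each scale

For $a\in E_j$, apply Lemma 3.2 to $\Sigma=R_j^{-1}(E\cap\overline B(a,3R_j))$, and put $\chi_{j,a}(x)=\chi(x/R_j)$. Define
$$\chi_j=\zeta_j\sum_{a\in E_j}\phi_{j,a}\,\chi_{j,a}.$$
By (2.2) and (4.1),
$$0\le\chi_j\le1,\qquad\chi_j=1\text{ on }E,\qquad|\partial^\alpha\chi_j|\lesssim(\sqrt n/R_j)^{|\alpha|}\quad(|\alpha|\le m).\tag{4.2}$$

Suppose $\chi_j(x)>0$. Then $\delta(x)\le3R_j$. We claim that for $b,b'\in E\cap\overline B(x,6R_j)$ and $|\beta|\le m$,
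$$|\partial^\beta(P_b-P_{b'})(x)|\lesssim r^m\,\omega(15R_j)\,R_j^{m-|\beta|}.\tag{4.3}$$
If $j=0$, we also claim that
$$|\partial^\beta P_b(x)|\lesssim r^m\|f\|.\tag{4.4}$$

To prove these, choose $a$ with $\phi_{j,a}(x)\chi_{j,a}(x)>0$. Then $|x-a|\le6R_j$, so each $c\in E\cap\overline B(a,3R_j)$ is within $15R_j$ of both $b$ and $b'$. Comparing both polynomials with $P_c$ gives
$$|\partial^\alpha(P_b-P_{b'})(c)|\lesssim\omega(15R_j)R_j^{m-|\alpha|}.$$
Thus $Q(z)=(P_b-P_{b'})(R_jz)$ has $\|Q\|_\Sigma\lesssim\omega(15R_j)R_j^m$, and Lemma 3.2(3) gives (4.3). When $j=0$, the same comparison gives $\|P_b\|_\Sigma\lesssim\|f\|$, and hence (4.4).

### Step 2. A smooth choice of scale

Put $q=m+1$ and $\eta_j=1-\chi_j$. Define $\varrho\ge0$ by
$$\varrho(x)^q=\sum_{j\ge0}R_j^q\,\eta_j(x)^{2q}.$$
Near a point outside $E$, we have $\eta_j\equiv1$ for all large $j$. So $\varrho$ is positive and $C^\infty$ off $E$. By definition,
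$$\eta_j\le\min\{1,(\varrho/R_j)^{1/2}\}.\tag{4.5}$$
In particular,
$$\varrho(x)<R_j\quad\Longrightarrow\quad\chi_j(x)>0.\tag{4.6}$$
By (4.2), $\eta_j\lesssim\min\{1,n\delta/R_j\}$. Summing two geometric series gives
$$\varrho\lesssim n\,\delta.\tag{4.7}$$

Let $1\le l=|\alpha|\le m$. By (4.2), $|\partial^\alpha(\eta_j^{2q})|\lesssim\eta_j^{2q-l}(\sqrt n/R_j)^l$. Together with (4.5), this gives, off $E$,
$$|\partial^\alpha(\varrho^q)|\lesssim n^{l/2}\Big(\sum_{R_j\le\varrho}R_j^{q-l}+\varrho^{q-l/2}\sum_{R_j>\varrho}R_j^{-l/2}\Big)\lesssim n^{l/2}\varrho^{q-l}.$$
Therefore
$$|\partial^\alpha\log\varrho|\lesssim(\sqrt n/\varrho)^{|\alpha|}\qquad(1\le|\alpha|\le m).\tag{4.8}$$

### Step 3. The operator

Fix a nonnegative $\psi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\psi(t+j)=1$. Off $E$, put
$$\psi_j=\psi(\log_2\varrho+j+1),\qquad\Psi=\sum_{j\ge0}\psi_j.$$
On the support of $\psi_j$ we have $R_j/4<\varrho<R_j$, so each point lies in at most two supports. By (4.8), $|\partial^\alpha\psi_j|\lesssim(\sqrt n/\varrho)^{|\alpha|}$ for $|\alpha|\le m$. Since $\Psi=1$ where $\varrho\le1/2$, we also have $|\partial^\alpha\Psi|\lesssim n^{|\alpha|/2}$.

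Define $F=Tf$ by
$$F=\sum_{j\ge0}\psi_jF_j\quad\text{off }E,\qquad F(a)=P_a(a)\quad\text{on }E.$$
All cutoffs are independent of $f$, so $T$ is linear. The function $F$ is $C^\infty$ off $E$.

Fix $x\notin E$ and a nearest point $b\in E$. If $\varrho(x)\ge1$, then $F$ vanishes near $x$. Otherwise write
$$F-\Psi P_b=\sum_{j\ge0}\sum_{a\in E_j}\psi_j\,\phi_{j,a}\,(P_a-P_b).$$
Suppose $x$ lies in the supports of $\psi_j$ and $\phi_{j,a}$. Then $\chi_j(x)>0$ by (4.6), so $|x-b|\le3R_j$ and $|x-a|\le6R_j$. The Leibniz rule, (2.2) and (4.3) therefore give
$$|\partial^\alpha(F-\Psi P_b)(x)|\lesssim n^{m/2}r^m\,\omega(60\varrho(x))\,\varrho(x)^{m-|\alpha|}\qquad(|\alpha|\le m).\tag{4.9}$$
Also $\chi_0(x)>0$, so (4.4) gives $|\partial^\alpha(\Psi P_b)(x)|\lesssim n^{m/2}r^m\|f\|$. By (4.1), we conclude that $|\partial^\alpha F|\lesssim n^{u_m}\|f\|$ off $E$.

By (4.7), $\Psi=1$ near $E$. Thus (4.7) and (4.9) verify the hypothesis of Lemma 2.1, and $F$ extends $f$. On $E$, its derivatives of order at most $m$ are bounded by $\|f\|$. This proves Theorem 1. ∎

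## 5. A lower bound for fields of constants

Identify $\mathbb C$ with $\mathbb R^2$. For $\rho>0$ and $s\in\mathbb R$, let $\mu_{\rho,s}$ be the uniform probability measure on the $m$ points $\{z:z^m=\rho^me^{\mathrm is}\}$.

**Lemma 5.1.** For $\varphi\in C^m(\mathbb R^2)$,
$$\Big|\frac d{ds}\int\varphi\,d\mu_{\rho,s}\Big|\lesssim\rho^m\|\varphi\|.$$
If $z\in\operatorname{supp}\mu_{\rho,s}$ and $z'\in\operatorname{supp}\mu_{\rho,s'}$, then $|z-z'|\ge\frac\rho m|e^{\mathrm i(s-s')}-1|$.

*Proof.* The monomial $z^a\bar z^b$ has mean zero when $0<|a-b|<m$, and it is constant on the circle when $a=b$. So the mean of a polynomial of degree less than $m$ does not depend on $s$.

Subtract from $\varphi$ its Taylor polynomial of order $m-1$ at $0$. The gradient of the remainder is $\lesssim\rho^{m-1}\|\varphi\|$ on $|z|=\rho$, and each atom moves with speed $\rho/m$. This proves the first claim. The second follows from $|z^m-z'^m|\le m\rho^{m-1}|z-z'|$. ∎

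For a finite set $A\subset\mathbb R^d$ and $g:A\to\mathbb R$, put
$$[g]=\max\Big\{\max_A|g|,\ \max_{a\ne b}\frac{|g(a)-g(b)|}{|a-b|^m}\Big\}.$$
This is the norm of the Whitney field $P_a\equiv g(a)$.

**Proposition 5.2.** There is $c_0=c_0(m)>0$ with the following property. For every $N\ge16$ there are $d\lesssim N\log N$ and a finite set $A\subset\mathbb R^d$ such that every linear map $S:(\mathbb R^A,[\cdot])\to C^m(\mathbb R^d)$ satisfying
$$\max_A|Sg-g|\le c_0[g]\quad\text{for all }g$$
has $\|S\|\gtrsim N^{(m-1)/2}/\log N$.

*Proof.* Kashin's theorem [K] states that there is an absolute constant $\kappa\in(0,1]$ such that every $\mathbb R^N$ has a subspace $\mathcal Y$ with
$$\dim\mathcal Y\ge N/2,\qquad |y|_1\ge\kappa\sqrt N\,|y|\quad(y\in\mathcal Y).$$
Let $B=\{y\in\mathcal Y:|y|\le\sqrt N\}$, and let $\mathcal N$ be a maximal $N^{-1/2}$-separated subset of $B$.

*The set $A$.* Put $L=\lceil\log_2N\rceil$ and $d=2N(L+1)$. For $0\le l\le L$, let
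$$\lambda_l=\kappa2^{l-1},\qquad\rho_l=2^{-l/m}N^{-1/2}.$$
For $x\in\mathbb R^N$, define a probability measure on $\mathbb R^d=\mathbb C^{N(L+1)}$ by
$$\nu_x=\bigotimes_{i=1}^N\bigotimes_{l=0}^L\mu_{\rho_l,\,\lambda_lx_i}.$$
Let $A_x$ be its support, and put $A=\bigcup_{y\in\mathcal N}A_y$.

Take distinct $y,y'\in\mathcal N$ and put $\Delta=|y-y'|/\sqrt N\in[1/N,2]$. Choose $l\in\{0,\dots,L\}$ with $1\le2^l\Delta\le2$, so that $\kappa/2\le\lambda_l\Delta\le\kappa$. Since $|e^{\mathrm is}-1|\ge|s|-s^2/2$,
$$\frac1N\sum_{i=1}^N|e^{\mathrm i\lambda_l(y_i-y_i')}-1|\ge\kappa\lambda_l\Delta-\tfrac12(\lambda_l\Delta)^2\ge\frac{\kappa^2}4.$$
For $z\in A_y$ and $z'\in A_{y'}$, Cauchy–Schwarz and Lemma 5.1 give
$$|z-z'|\ge N^{-1/2}\sum_i|z_{i,l}-z'_{i,l}|\ge\frac{\kappa^2}{4m}\,2^{-l/m}.$$
So the sets $A_y$, $y\in\mathcal N$, are disjoint, and $|z-z'|^m\gtrsim|y-y'|/\sqrt N$.

For $\xi\in\mathcal Y$, let $g_\xi$ equal $\langle\xi,y\rangle$ on $A_y$. The last estimate shows that $[g_\xi]\le C_0\sqrt N|\xi|$ for some $C_0=C_0(m)$. Set $c_0=1/(4C_0)$.

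*A map close to the identity.* Given $S$, define $G:\mathbb R^N\to\mathcal Y$ by
$$\langle G(x),\xi\rangle=\int Sg_\xi\,d\nu_x\qquad(\xi\in\mathcal Y).$$
This is well defined because $S$ is linear, and $G$ is $C^1$. Apply Lemma 5.1 to each of the $L+1$ factors of $\nu_x$ that depend on $x_i$. Since $\lambda_l\rho_l^m\le N^{-m/2}$, we get
$$K:=\max_i\sup_x|\partial_iG(x)|\lesssim\|S\|\,N^{(1-m)/2}\log N .$$
It remains to show that $K>1/8$. Suppose that $K\le1/8$.

The hypothesis on $S$ gives $|G(y)-y|\le\sqrt N/4$ for $y\in\mathcal N$. Every $y\in B$ is within Euclidean distance $N^{-1/2}$, and hence within $\ell_1$ distance $1$, of a point of $\mathcal N$. Therefore
$$|G(y)-y|\le\sqrt N/4+K+N^{-1/2}\le\sqrt N/2\qquad(y\in B).$$
It follows that $\langle G(y),y\rangle\ge|y|^2/2$ on the boundary sphere of $B$. By the divergence theorem in $\mathcal Y$, the average of $\operatorname{div}_{\mathcal Y}G$ over $B$ is at least $\frac12\dim\mathcal Y\ge N/4$.

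On the other hand, the derivative of $G$ has range in $\mathcal Y$. Its trace on $\mathcal Y$ therefore equals its trace on $\mathbb R^N$, and
$$\operatorname{div}_{\mathcal Y}G=\sum_{i=1}^N\partial_iG_i\le NK\le N/8.$$
This is a contradiction. ∎

## 6. Proof of Theorem 2

In this section $m\ge2$. A *Laplace variable of scale $\tau$* has density $e^{-|s|/\tau}/(2\tau)$.

**Lemma 6.1.** Let $0<\tau\le t$, and let $Z$ be a Laplace variable of scale $\tau$. There are nonnegative random variables $X$ and $Y$, with $Y$ independent of $Z$, such that:

1. $\mathbb EX^l=\mathbb E(Z+Y)^l$ for $1\le l\le m-1$;
2. $\mathbb EX^m+\mathbb E|Z+Y|^m\lesssim\tau^2t^{m-2}$;
3. $\log\mathbb Ee^{\theta X}\lesssim\theta\tau^2/t$ for $0\le\theta\le1/t$.

*Proof.* The cumulants of $Z$ are $\kappa_l\tau^l$, where $\kappa_l$ depends only on $l$ and $\kappa_1=0$. The Vandermonde system
$$\sum_{i=1}^{m-1}s_i\,i^l=\kappa_l(\tau/t)^l\qquad(1\le l\le m-1)$$
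has a solution with $|s_i|\lesssim(\tau/t)^2$. Let $\Pi_i^\pm$ be independent Poisson variables with means $s_i^\pm=\max(\pm s_i,0)$, independent of $Z$. Put
$$X=t\sum_i i\,\Pi_i^+,\qquad Y=t\sum_i i\,\Pi_i^-.$$
Their $l$-th cumulants are $t^l\sum_is_i^\pm i^l$. So $X$ and $Z+Y$ have the same first $m-1$ cumulants, which proves (1).

A Poisson variable with mean $s\lesssim1$ has $m$-th moment $\lesssim s$. Also $\mathbb E|Z|^m\lesssim\tau^m\le\tau^2t^{m-2}$. This proves (2). Finally, $\log\mathbb Ee^{\theta X}=\sum_is_i^+(e^{\theta ti}-1)$, which gives (3). ∎

We use Lindeberg's replacement bound. Let $X,X'$ be random vectors in $\mathbb R^N$, each with independent coordinates, whose corresponding coordinates have the same first $m-1$ moments. Then, for $\varphi\in C^m(\mathbb R^N)$,
$$|\mathbb E\varphi(X)-\mathbb E\varphi(X')|\le\|\varphi\|\sum_{i=1}^N\big(\mathbb E|X_i|^m+\mathbb E|X_i'|^m\big).\tag{6.1}$$
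To see this, replace one coordinate at a time and apply Taylor's formula at $0$ in that coordinate.

Let $B_1^N$ be the closed unit ball of $\ell_1^N$. The next proposition turns an extension operator on $A\times B_1^N$ into an approximate extension operator on $A$ with much smaller norm.

**Proposition 6.2.** Let $A\subset\mathbb R^d$ be finite and nonempty, and let $N\ge\max(m,16)$. Suppose $E=A\times B_1^N$ has a linear extension operator $T$ of norm $M$. Then there is a linear map $S:\mathbb R^A\to C^m(\mathbb R^d)$ with
$$\|Sg\|\lesssim MN^{-m/4}[g],\qquad\max_A|Sg-g|\lesssim MN^{-(3m-2)/4}(\log N)\,[g].$$

*Proof.* Write points of $\mathbb R^{d+N}$ as $(z,v)$. Note that $M\ge1$. The construction below is linear in $g$, and in the estimates we assume $[g]\le1$.

*Step 1. A trace.* In this proof $I$ ranges over the $m$-element subsets of $\{1,\dots,N\}$. Put $v_I=\prod_{i\in I}v_i$ and $\partial_I=\prod_{i\in I}\partial_{v_i}$.

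Let $Q=\sum_Ic_Iv_I$ with $|c_I|\le1$. Then $Q$ and all its partial derivatives are bounded by $1$ on $B_1^N$. Let $g\otimes Q$ be the field whose polynomial at every point of $\{a\}\times B_1^N$ is $(z,v)\mapsto g(a)Q(v)$. This field is locally constant on $E$. Moreover, for $|\alpha|\le m$,
$$|g(a)-g(b)|\le2\min\{1,|a-b|^m\}\le2|a-b|^{m-|\alpha|}.$$
So $g\otimes Q\in C^m(E)$, with norm at most $2$.

Put $V_I=T(g\otimes v_I)$. By linearity, $\|\sum_Ic_IV_I\|\le2M$ for all choices of signs $c_I$. Hence
$$\sum_I|\partial^\alpha V_I(z,v)|\le2M\qquad\text{for all }(z,v)\text{ and }|\alpha|\le m.\tag{6.2}$$
Define
$$\Phi=\binom Nm^{-1}\sum_I\partial_IV_I.$$
This function is continuous, $|\Phi|\le2M$, and $\Phi(a,v)=g(a)$ on $E$.

Let $Z$ have independent Laplace coordinates of scale $\tau$. Integrating by parts once in each variable of $I$ gives
$$\Phi_\tau(z,v):=\mathbb E\,\Phi(z,v+Z)=\binom Nm^{-1}\tau^{-m}\,\mathbb E\sum_I\Big(\prod_{i\in I}\operatorname{sgn}Z_i\Big)V_I(z,v+Z).$$
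By (6.2),
$$\|\Phi_\tau\|_{C^m(\mathbb R^{d+N})}\lesssim M(N\tau)^{-m}.\tag{6.3}$$

*Step 2. Definition of $S$.* Let $J=\lfloor\frac14\log_2N\rfloor$. For a constant $\epsilon=\epsilon(m)\in(0,1/2]$ chosen in Step 3, and for $0\le j\le J$, put
$$\tau_j=\epsilon\,2^j/N,\qquad t_j=\epsilon\,2^{(3j+J)/2}/N.$$
Then
$$\tau_j\le t_j\le N^{-1/2},\qquad N\tau_j^2/t_j=\epsilon\,2^{(j-J)/2}.\tag{6.4}$$
Let $Z^j,X^j,Y^j$ be mutually independent random vectors in $\mathbb R^N$. Their coordinates are independent copies of the variables $Z,X,Y$ of Lemma 6.1 with parameters $(\tau_j,t_j)$. For $0\le j\le J$, put
$$U^j=Z^0+\sum_{1\le i\le j}(Z^i+Y^i)+\sum_{j<i\le J}X^i,$$
and define
$$Sg(z)=\mathbb E\,\Phi(z,U^J).$$
The vector $U^J$ contains the independent summand $Z^J$. So (6.3) gives $\|Sg\|\lesssim M(N\tau_J)^{-m}\lesssim MN^{-m/4}$.

*Step 3. The vector $U^0$ rarely leaves $B_1^N$.* Take $\theta=\sqrt N$. For each coordinate,
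$$\mathbb Ee^{\theta|Z^0_i|}=(1-\theta\tau_0)^{-1}\le e^{2\theta\tau_0}.$$
By Lemma 6.1(3) and (6.4),
$$\log\mathbb Ee^{\theta|U^0|_1}\le2\theta N\tau_0+C\theta\sum_{j=1}^JN\tau_j^2/t_j\le C'\epsilon\,\theta ,$$
where $C'\ge1$ depends only on $m$. Choose $\epsilon=1/(2C')$. Markov's inequality gives $\mathbb P(|U^0|_1>1)\le e^{-\sqrt N/2}$. Hence, for $a\in A$,
$$|\mathbb E\,\Phi(a,U^0)-g(a)|\lesssim Me^{-\sqrt N/2}.\tag{6.5}$$

*Step 4. Replacement.* For $1\le j\le J$, the vector $U^j$ is obtained from $U^{j-1}$ by replacing $X^j$ with $Z^j+Y^j$. Both vectors contain the summand $Z^{j-1}$. Averaging over this summand turns $\Phi$ into $\Phi_{\tau_{j-1}}$. Condition on the other common summands and apply (6.1), (6.3) and Lemma 6.1. This gives
$$
\begin{aligned}
|\mathbb E\,\Phi(a,U^j)-\mathbb E\,\Phi(a,U^{j-1})|
&\lesssim M(N\tau_j)^{-m}\,N\tau_j^2t_j^{m-2}\\
&=MN^{1-m}\,2^{(m-2)(j+J)/2}\\
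&\le MN^{1-m+(m-2)/4}=MN^{-(3m-2)/4}.
\end{aligned}
$$
Sum over $j$ and add (6.5). ∎

**Proof of Theorem 2.** Let $N\ge\max(m,16)$, take $A$ from Proposition 5.2, and put $E=A\times B_1^N$. Suppose $E$ has a linear extension operator of norm
$$M\le c\,N^{(3m-2)/4}/\log N.$$
Proposition 6.2 gives a linear map $S$ with $\max_A|Sg-g|\lesssim c\,[g]$ and $\|S\|\lesssim c\,N^{(m-1)/2}/\log N$. For small $c=c(m)$, this contradicts Proposition 5.2. Therefore
$$\Lambda_m(d+N)\gtrsim N^{(3m-2)/4}/\log N,\qquad\text{where } d+N\lesssim N\log N.$$

The function $\Lambda_m$ is nondecreasing. Indeed, adding dummy variables preserves the norm of a field, and an extension can then be restricted to the original coordinate subspace. For large $n$, take $N$ to be the integer part of a small constant times $n/\log n$. For bounded $n$, use $\Lambda_m(n)\ge1$. ∎

## 7. Proof of Theorem 3

### Lower bound

Let $N=\lfloor n/2\rfloor$ and $\rho=N^{-1/2}$, and regard $\mathbb C^N$ as a coordinate subspace of $\mathbb R^n$. By Lemma 5.1, the supports of $\mu_{\rho,0}^{\otimes N}$ and $\mu_{\rho,\pi}^{\otimes N}$ are at distance at least $2/m$. So the field of constants equal to $0$ on the first support and $1$ on the second has norm $\lesssim1$.

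Let $F$ extend this field. Rotating the $N$ factors one at a time and applying Lemma 5.1 gives
$$1=\int F\,d\mu_{\rho,\pi}^{\otimes N}-\int F\,d\mu_{\rho,0}^{\otimes N}\lesssim N\rho^m\|F\|.$$
Hence $\|F\|\gtrsim n^{m/2-1}$.

### Upper bound

Here constants may depend on $m$ and $\varepsilon$. Let $\|f\|\le1$. We use the functions $F_j$ and $\zeta_j$ of Section 2, together with new cutoffs that depend on $f$.

Let $b\in E$ be a nearest point to $x$. If $\delta(x)\le3R_j$, then (2.1) and (2.2) give, for every $\alpha$,
$$|\partial^\alpha(F_j-P_b)(x)|\le C_{m,|\alpha|}\,\omega(9R_j)\,(R_j+\sqrt n\,\delta(x))^m(\sqrt n/R_j)^{|\alpha|}.\tag{7.1}$$
Expanding $P_b$ at $b$ also gives
$$|\partial^\alpha P_b(x)|\le(1+\sqrt n\,\delta(x))^m.\tag{7.2}$$
Put $F_{-1}=0$ and $G_j=F_j-F_{j-1}$ for $j\ge0$. By (7.1) and (7.2),
$$|\partial^\alpha G_j|\le C_{m,|\alpha|}(R_j+\sqrt n\,\delta)^m(\sqrt n/R_j)^{|\alpha|}\quad\text{on }\{\delta\le3R_j\}.\tag{7.3}$$

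Let $\lambda=n^{1/2+\varepsilon}$ and $k=\lceil\log(n+1)\rceil$, and fix an integer $L\ge\max\{m,m/(2\varepsilon)\}$. For fixed $j$, put
$$w_\gamma=C_1^{-1}R_j^{-m}(R_j/\lambda)^{|\gamma|}\,\partial^\gamma G_j .$$
By (7.3), we can choose $C_1=C_1(m,\varepsilon)$ so that $|w_\gamma|\le1$ in each of the following two cases:

- $|\gamma|\le L$ and $\delta\le R_j/\sqrt n$;
- $L<|\gamma|\le L+m$ and $\delta\le3R_j$.

Put
$$W=(n+1)^{L+m}+\sum_{|\gamma|\le L}w_\gamma^{2k},\qquad H=\frac{\log W}{2k}.$$
By the first case, $H\le h$ on $\{\delta\le R_j/\sqrt n\}$ for a constant $h=h(m,\varepsilon)$. By the second, $\sum_{|\gamma|\le L+m}w_\gamma^{2k}\le W$ on $\{\delta\le3R_j\}$. Since $\partial^\beta w_\gamma=(\lambda/R_j)^{|\beta|}w_{\beta+\gamma}$, the proof of (3.2) gives
$$|\partial^\alpha W|\le(2k\lambda/R_j)^{|\alpha|}W\quad\text{on }\{\delta\le3R_j\},\qquad|\alpha|\le m.$$

Define $\tilde\chi_j=\zeta_j\,\vartheta(H-h)$. It equals $1$ on $\{\delta\le R_j/\sqrt n\}$ and $0$ on $\{\delta\ge3R_j\}$. It satisfies $|\partial^\alpha\tilde\chi_j|\lesssim(k\lambda/R_j)^{|\alpha|}$ for $|\alpha|\le m$. On its support, $|w_\gamma|\le e^{h+1}$ for $|\gamma|\le m$. Therefore
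$$|\partial^\alpha(\tilde\chi_jG_j)|\lesssim(k\lambda)^{|\alpha|}R_j^{m-|\alpha|}\le(k\lambda)^m\qquad(|\alpha|\le m).\tag{7.4}$$

Set $F=\sum_{j\ge0}\tilde\chi_jG_j$ off $E$, where the sum is locally finite, and set $F(a)=P_a(a)$ on $E$. Given $x\notin E$, let $i$ be the largest index with $R_i>\sqrt n\,\delta(x)$, or $i=-1$ if there is none. Near $x$ the terms with $j\le i$ telescope, so
$$F=F_i+\sum_{j>i}\tilde\chi_jG_j.\tag{7.5}$$
Only indices with $\delta(x)/3\le R_j\le\sqrt n\,\delta(x)$ contribute to the last sum near $x$, and there are $O(\log n)$ of them. By (7.1) and (7.2), $|\partial^\alpha F_i(x)|\lesssim n^{m/2}$. With (7.4), this gives
$$|\partial^\alpha F(x)|\lesssim n^{m/2+m\varepsilon}(\log n)^{m+1}\qquad(|\alpha|\le m).$$

Finally, keep $n$ fixed and let $\delta(x)\to0$. Then $i\ge0$, and all scales contributing to (7.5) are comparable to $\delta(x)$. Write $G_j=(F_j-P_b)-(F_{j-1}-P_b)$ and retain the factor $\omega$ in (7.1). This gives $\partial^\alpha(F-P_b)(x)=o(\delta(x)^{m-|\alpha|})$, so $F$ extends $f$ by Lemma 2.1. Since $\varepsilon$ was arbitrary, Theorem 3 follows. ∎
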